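\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\newcommand\Mloc{{\bf M}^{\rm loc}}
\newcommand\Mlocs{\overline{\bf M}{}^{\rm loc}}
\newcommand\Xs{\overline{X}}
\newcommand\lto{\longrightarrow}
\newcommand\sHom{\mathcal{H}om}
\newcommand\sExt{\mathcal{E}xt}
\newcommand\qed{\hfill$\square$\medskip}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
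\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\title{\bf A short proof of the flatness of local models\\
for unramified data of (EL) type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Shimura variety of PEL-type with parahoric level structure at $p$ acquires
an integral model when its moduli problem is extended over the $p$-adic
integers of the reflex field. Rapoport and Zink \cite{RZ} showed that the
singularities of this model are those of a projective scheme defined by linear
algebra, the {\em local model}, and they conjectured that it is flat. For
unitary groups which split over an unramified extension of $\Q_p$, the
conjecture was proved by G\"ortz \cite{G}. The purpose of this article is to
give a short and self-contained proof of his theorem.

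The data are as follows. Let $k$ be an algebraically closed field of
characteristic $p$, and put $K=W(k)[1/p]$. An {\em unramified datum of (EL)
type} consists of a finite unramified extension $F/\Q_p$, a periodic chain
$\cL$ of $O_F$-lattices in $V=F^n$, and a cocharacter $\mu$ of
$\Res_{F/\Q_p}GL_F(V)$ over $K$ whose weights on $V\otimes_{\Q_p}K$ lie in
$\{0,1\}$. The local model of the datum is a scheme over $O_E$, where
$E\subseteq K$ is the reflex field; we recall its definition in section
\ref{general}.

\medskip
{\bf Main Theorem.} {\em Let $M$ be the local model of an unramified datum of
(EL) type. Then $M$ is a flat $O_E$-scheme with reduced special fibre. Every
irreducible component of $M\otimes_{O_E}k$ is normal and Cohen-Macaulay, and
has rational singularities.}
\medskip

As in \cite{G}, the components are taken over $k$, and rational singularities
are meant in the strong sense that a rational resolution exists (definition
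\ref{def_rat}). Our argument also shows that $M$ itself is Cohen-Macaulay. This
was asked in \cite{G} and first proved by He \cite{He}; see \cite{HR},
\cite{HSY} for general groups.

The proof in \cite{G} embeds the special fibre into the affine flag variety.
It combines Frobenius splittings of affine Schubert varieties, Strickland's
theorem on circular complexes \cite{St}, a computation of affine charts, and
the theorem of Kottwitz and Rapoport on minuscule alcoves \cite{KR}. With
Faltings' theorem that affine Schubert varieties are normal \cite{F2} one can
dispense with Strickland's result, but Frobenius splitting and the alcove
combinatorics remain; see the survey \cite{PRS}. Pappas and Zhu \cite{PZ} treat
general tamely ramified groups by means of Zhu's proof of the coherence
conjecture \cite{Zh}. They define the local model as a flat closure, so that it
still has to be compared with the moduli problem. The recent uniform moduli
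descriptions of \cite{LRVW} give topological flatness, and leave the scheme
structure aside.

We use none of these results, and no theorem on Schubert varieties. Flatness
and reducedness are deduced from the vanishing of $H^1(\PP^1,\cO)$ and
$H^1(\PP^1,\cO(-1))$ and from elementary facts on flags. For the singularities
we need Grothendieck duality in addition. The characteristic plays no role.

Let us describe the argument. One reduces at once to the standard local model
$\Mloc_I$ over a discrete valuation ring $O$ with uniformizer $\pi$. On the
Grassmannian over $O$ there are two vector bundles $\cE,\cE'$ of rank $n$ and
maps
$$\alpha:\cE'\lto\cE,\qquad \beta:\cE\lto\cE',\qquad
  \alpha\beta=\pi,\quad \beta\alpha=\pi.$$
Let $X$ be the smooth $O$-scheme of pairs of complete flags
$(\cE_\bullet,\cE'_\bullet)$ in these bundles. Up to smooth morphisms,
$\Mloc_I$ is the subscheme of $X$ on which $\alpha(\cE'_i)\subseteq\cE_i$ and
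$\beta(\cE_i)\subseteq\cE'_i$ for $i\in I$. It belongs to a finite family of
subschemes $Z\subseteq X$ which are defined by minors of $\alpha$ and $\beta$,
and we prove flatness and reducedness for the whole family by descending
induction.

Forgetting one member of one flag makes $X$ a $\PP^1$-bundle $\rho:X\to Y$.
The union of the fibres which meet $Z$ underlies another member
$\rho^{-1}(W)$ of the family. The minors have degree at most one on the fibres.
If $W$ is reduced, this gives $\rho_*\cO_Z=\cO_W$, so by induction nilpotents
and $\pi$-torsion in $\cO_Z$ have zero direct image. Their support is therefore
a union of fibres of $\rho$. Since this holds for every $\rho$, a non-empty
support would be the whole special fibre of $X$, and this is easily excluded.

Descending induction along $\PP^1$-fibrations was introduced by Seshadri
\cite{Se} to prove that Schubert varieties are normal, and it was developed by
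Brion \cite{B1}, \cite{B2}. This is the work closest to ours in method. Lemmas
\ref{support} and \ref{cm} are versions of arguments in \cite{B1}. The use of
direct images under such fibrations goes back to Kempf \cite{K}, and our
resolutions are of Bott-Samelson-Demazure type \cite{D}. Describing Schubert
conditions by minors is classical, cf.\ \cite{Fu}. Lattices over $O[t]$,
specialized at $t=\pi$, are used as in \cite{PZ}. The pair $(\alpha,\beta)$ is
a linear algebra form of the link between local models and group
compactifications found by Faltings \cite{F1} and He \cite{He}. What appears to
be new is that the induction can be run on the schemes given by the equations,
before they are known to be reduced or flat. In this way the equations are
never compared with a list of Schubert varieties.

\section{Projective Line Bundles}

In this section we collect the general facts that we need. All schemes are
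noetherian, and varieties are integral schemes of finite type over an
algebraically closed field.

\subsection{Definitions}

\begin{Def} \label{def_rat}
i) A proper morphism $f:Z'\to Z$ is called trivial if
$\cO_Z\to Rf_*\cO_{Z'}$ is an isomorphism.

ii) A resolution of a variety $Z$ is a projective birational morphism
$f:\widetilde Z\to Z$ with $\widetilde Z$ a smooth variety. It is called
rational if it is trivial and $R^mf_*\omega_{\widetilde Z}=0$ for all $m>0$.
\end{Def}

Triviality is preserved by composition and flat base change, and can be checked
after a faithfully flat base change. Projective bundles and flag bundles are
trivial morphisms.

\begin{lem} \label{rational}
A variety $Z$ with a trivial resolution $f:\widetilde Z\to Z$ is normal. If $Z$
is also Cohen-Macaulay, then $f$ is a rational resolution.
\end{lem}

{\em Proof.} Normality follows from $f_*\cO_{\widetilde Z}=\cO_Z$. Let
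$d=\dim Z$ and let $\omega_Z^\bullet$ be the dualizing complex. Duality for
projective morphisms (\cite{Ha}, III.11.1) gives
$$Rf_*\omega_{\widetilde Z}[d]\cong
  R\sHom(Rf_*\cO_{\widetilde Z},\omega^\bullet_Z)=\omega_Z^\bullet.$$
If $Z$ is Cohen-Macaulay, this complex is concentrated in degree $-d$. \qed

For the rest of this section let $\rho:X\to Y$ be the projective bundle of a
vector bundle of rank $2$. Note that $R^m\rho_*$ vanishes on coherent sheaves
for $m\ge2$. We call a subset $T\subseteq X$ {\em saturated} if
$T=\rho^{-1}\rho(T)$. If $T$ is closed, irreducible and not saturated, then the
generic fibre of $T\to\rho(T)$ is an irreducible proper closed subset of a
projective line. So it consists of the generic point of $T$ alone.

\begin{Def}
A closed subscheme $Z\subseteq X$ is called linear along $\rho$ if its ideal
sheaf is a quotient of a vector bundle whose restriction to each fibre of
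$\rho$ is a direct sum of copies of $\cO$ and $\cO(-1)$.
\end{Def}

Finite intersections of linear subschemes are linear.

\subsection{Direct Images}

\begin{lem} \label{linear}
Let $Z\subseteq X$ be linear along $\rho$. Let $W\subseteq Y$ be a reduced
closed subscheme such that $Z\subseteq\rho^{-1}(W)$ as schemes and $\rho(Z)=W$
as sets. Then $Z\to W$ is trivial. If $Z$ is integral and not saturated, then
$Z\to W$ is also birational.
\end{lem}

{\em Proof.} Let $\cG\to\cI$ be a surjection onto the ideal sheaf of $Z$, as in
the definition. Since $H^1$ of $\cG$ vanishes on every fibre, we have
$R^1\rho_*\cG=0$. The functor $R^1\rho_*$ is right exact, so $R^1\rho_*\cI=0$,
and likewise $R^1\rho_*\cO_Z=0$. Hence $\cO_Y=\rho_*\cO_X\to\rho_*\cO_Z$ is
surjective. It factors through $\cO_W$, and $\cO_W\to\rho_*\cO_Z$ is injective
because $W$ is reduced and $Z\to W$ is surjective.

In the situation of the last assertion, the stalk of $\rho_*\cO_Z=\cO_W$ at the
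generic point of $W$ is the function field of $Z$. \qed

\begin{lem} \label{support}
If $\cN$ is a coherent sheaf on $X$ with $\rho_*\cN=0$, then the support of
$\cN$ is saturated.
\end{lem}

{\em Proof.} Let $T$ be an irreducible component of the support, with its
reduced structure, and let $\xi$ be its generic point. The subsheaf
$\cN'\subseteq\cN$ annihilated by the ideal of $T$ is a coherent
$\cO_T$-module. As $\cN_\xi$ is non-zero of finite length, $\cN'_\xi\ne0$. If
$T$ were not saturated, the stalk of $\rho_*\cN'$ at $\rho(\xi)$ would be
$\cN'_\xi$. This contradicts $\rho_*\cN'\subseteq\rho_*\cN=0$. \qed

\begin{lem} \label{cm}
In lemma \ref{linear}, suppose that $Y$ is regular, that $Z$ is integral and
not saturated, and that $W$ is Cohen-Macaulay. Then the set of points where $Z$
is not Cohen-Macaulay is saturated.
\end{lem}

{\em Proof.} Let $c$ be the codimension of $Z$ in $X$. Then $W$ has codimension
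$c-1$ in $Y$. By the Auslander-Buchsbaum formula, the set in question is the
union of the supports of the sheaves $\cN^m=\sExt^m_X(\cO_Z,\omega_{X/Y})$ for
$m>c$. Duality for $\rho$ (\cite{Ha}, III.5.1) and lemma \ref{linear} give
$$R\rho_*R\sHom_X(\cO_Z,\omega_{X/Y})[1]\cong
  R\sHom_Y(R\rho_*\cO_Z,\cO_Y)=R\sHom_Y(\cO_W,\cO_Y).$$
The spectral sequence with terms $R^a\rho_*\cN^m$ has only the columns $a=0,1$.
So $\rho_*\cN^m$ is a quotient of $\sExt^{m-1}_Y(\cO_W,\cO_Y)$, which vanishes
for $m>c$. Now apply lemma \ref{support}. \qed

\section{The Scheme of Pairs of Flags}

Let $O$ be a discrete valuation ring with uniformizer $\pi$ and algebraically
closed residue field $k$, of any characteristic. A bar denotes the special
fibre of an $O$-scheme. Fix integers $n\ge1$ and $0\le r\le n$.

\subsection{Definition and Basic Properties} \label{def_X}

Let $R$ be an $O$-algebra and $\cF\subseteq R^n$ a direct summand of rank $r$.
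Put
$$\lambda=R[t]^n,\qquad L=\{v\in\lambda;\ v(\pi)\in\cF\},\qquad
  \cE=\lambda/t\lambda=R^n,\qquad \cE'=L/tL.$$
The inclusion $L\subseteq\lambda$ induces a map $\alpha:\cE'\to\cE$, and
multiplication by $\pi-t$ induces a map $\beta:\cE\to\cE'$. If
$R^n=\cF\oplus\cG$, then $L=\cF[t]\oplus(\pi-t)\cG[t]$. This identifies $\cE'$
with $\cF\oplus\cG$ in such a way that
$$\alpha=\id_\cF\oplus\,\pi\id_\cG,\qquad \beta=\pi\id_\cF\oplus\id_\cG.$$
Thus we obtain $GL_n$-equivariant vector bundles $\cE,\cE'$ of rank $n$ on the
Grassmannian $\Grass$ of rank $r$ summands of $O^n$, with equivariant maps such
that $\alpha\beta=\pi$ and $\beta\alpha=\pi$. At a point of the special fibre,
$\im\alpha=\ker\beta=\cF$ has dimension $r$, and $\im\beta=\ker\alpha$ has
dimension $n-r$.

Let $X$ be the scheme of triples $(\cF,\cE_\bullet,\cE'_\bullet)$, where
$\cE_\bullet=(\cE_i)_{0\le i\le n}$ and $\cE'_\bullet=(\cE'_j)_{0\le j\le n}$
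are complete flags in $\cE$ and $\cE'$, indexed by rank. It is smooth and
projective over $O$, and $GL_n$ acts on it. For $0<i,j<n$, forgetting $\cE_i$
resp.\ $\cE'_j$ defines $\PP^1$-bundles $\rho_i$ resp.\ $\rho'_j$ with total
space $X$. We call them the {\em elementary projections}. Below we mostly treat
the $\rho_i$. The statements for the $\rho'_j$ follow on exchanging
$(\cE,\alpha,r)$ and $(\cE',\beta,n-r)$.

Consider a point of $X$ with values in a field. The subspaces
$$\alpha(\cE'_j),\quad \beta^{-1}(\cE'_j),\qquad 0\le j\le n,$$
form a complete flag of $\cE$, with repetitions. Indeed, if $\pi\ne0$ in the
field, then $\alpha$ is bijective and $\alpha(\cE'_j)=\beta^{-1}(\cE'_j)$. If
$\pi=0$, we have a chain
$$0=\alpha(\cE'_0)\subseteq\dots\subseteq\alpha(\cE'_n)=
  \beta^{-1}(\cE'_0)\subseteq\dots\subseteq\beta^{-1}(\cE'_n)=\cE$$
in which the dimension grows by at most one at each step. We call this flag the
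{\em companion flag} of $\cE$. It does not depend on $\cE_\bullet$. In the same
way the $\beta(\cE_i)$ and $\alpha^{-1}(\cE_i)$ form the companion flag of
$\cE'$.

Now take a field-valued point of the base of $\rho_i$. The fibre over it is the
space of lines in the plane $P=\cE_{i+1}/\cE_{i-1}$. For a member $\cV$ of the
companion flag, let $P_\cV$ be the image of $\cV\cap\cE_{i+1}$ in $P$. These
subspaces increase from $0$ to $P$ in steps of dimension at most one. So exactly
one line occurs among them. We say that the corresponding point of the fibre is
{\em distinguished} for $\rho_i$. It is defined over the given field, and its
formation commutes with field extensions.

For $0\le i,j\le n$ let
$$\alpha_{ij}:\cE'_j\lto\cE/\cE_i,\qquad \beta_{ij}:\cE_i\lto\cE'/\cE'_j$$
be the maps induced by $\alpha$ and $\beta$. Let $a_{ij}(x)$ and $b_{ij}(x)$ be
the dimensions of their kernels at a point $x\in X$. We have
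\begin{equation} \label{ab}
a_{ij}=\dim(\cE_i\cap\alpha(\cE'_j))+\dim(\cE'_j\cap\ker\alpha),\qquad
b_{ij}=\dim(\cE_i\cap\beta^{-1}(\cE'_j)).
\end{equation}

\begin{lem} \label{minmax}
Let $0<i<n$, and let $(u_h)_{0\le h\le n}$ be one of the sequences
$(a_{hj})_h$, $(b_{hj})_h$. On a fibre of $\rho_i$ we have
$$u_i=\begin{cases}
\min(u_{i-1}+1,\,u_{i+1}) & \text{at the distinguished point,}\\
\max(u_{i-1},\,u_{i+1}-1) & \text{at all other points.}
\end{cases}$$
The first value is at least the second, and it is larger for at least one of
the sequences.
\end{lem}

{\em Proof.} By (\ref{ab}), $u_h$ equals $\dim(\cE_h\cap\cV)$ up to a constant,
for a member $\cV$ of the companion flag, and every member occurs in this way.
Hence
$$u_{i+1}-u_{i-1}=\dim P_\cV,\qquad
  u_i-u_{i-1}=\dim\bigl(P_\cV\cap(\cE_i/\cE_{i-1})\bigr).$$
If $\dim P_\cV$ is $0$ or $2$, the two expressions agree and are equal to
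$u_i$. If $P_\cV$ is the distinguished line, they are $u_{i-1}+1$ and
$u_{i-1}$, as required. \qed

\begin{lem} \label{refine}
Let $0\le a<b\le n$. At a point which is distinguished for all $\rho_i$ with
$a<i<b$, the spaces $\cE_a,\dots,\cE_b$ are exactly the spaces
$\cE_a+(\cV\cap\cE_b)$, where $\cV$ runs through the companion flag.
\end{lem}

{\em Proof.} Fix $\cV$. The increments of $\dim(\cE_h\cap\cV)$, $a\le h\le b$,
are $0$ or $1$, and by lemma \ref{minmax} a $0$ is never followed by a $1$. So
there is $c$ such that the dimension increases at each step from $a$ to $c$ and
is constant from $c$ to $b$. Then
$\cE_a+(\cV\cap\cE_b)=\cE_a+(\cV\cap\cE_c)=\cE_c$. As $\cV$ runs through a
complete flag, $c$ takes all values from $a$ to $b$. \qed

\subsection{Rank Schemes}

For $d\in\Z$, let $A^d_{ij}\subseteq X$ be the closed subscheme defined by the
minors of size $j-d+1$ of $\alpha_{ij}$. Let $B^d_{ij}$ be defined by the
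minors of size $i-d+1$ of $\beta_{ij}$. Minors of size $\le0$ are taken to be
$1$. The underlying sets are $\{a_{ij}\ge d\}$ and $\{b_{ij}\ge d\}$.

\begin{Def}
i) A vertical rank scheme is a scheme-theoretic intersection of $\Xs$ with any
collection of the $A^d_{ij}$ and $B^d_{ij}$.

ii) A balanced rank scheme is a scheme-theoretic intersection of any collection
of the subschemes $A^d_{ij}\cap B^d_{ij}$ of $X$.
\end{Def}

There are only finitely many rank schemes, and they are stable under $GL_n$.
The special fibre of a balanced rank scheme is a vertical one.

\begin{stz} \label{raise}
Let $Z$ be a rank scheme and $\rho:X\to Y$ an elementary projection.

i) $Z$ is linear along $\rho$.

ii) There is a closed subscheme $W\subseteq Y$ such that $Z^+=\rho^{-1}(W)$ is
a rank scheme of the same kind as $Z$, such that $Z\subseteq Z^+$ as schemes,
and such that $\rho(Z)=W$ as sets.
\end{stz}

{\em Proof.} By symmetry we may take $\rho=\rho_i$.

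i) The ideals of $A^d_{hj}$ and $B^d_{hj}$ are quotients of bundles of the form
$$\textstyle\bigwedge^m\cE'_j\otimes\bigwedge^m(\cE/\cE_h)^\vee
  \qquad\text{and}\qquad
  \bigwedge^m\cE_h\otimes\bigwedge^m(\cE'/\cE'_j)^\vee.$$
On a fibre of $\rho_i$, each of $\cE_i$ and $(\cE/\cE_i)^\vee$ is the sum of a
trivial bundle and a single copy of $\cO(-1)$. All other bundles that occur are
trivial on the fibre. So the displayed bundles restrict to sums of copies of
$\cO$ and $\cO(-1)$. Finally, the ideal of $\Xs$ is a quotient of $\cO_X$.

ii) In a presentation of $Z$ as an intersection, replace
$$A^d_{ij}\ \text{ by }\ A^{d-1}_{i-1,j}\cap A^d_{i+1,j},\qquad
  B^d_{ij}\ \text{ by }\ B^{d-1}_{i-1,j}\cap B^d_{i+1,j},$$
for all $j$ and $d$, and keep the other terms. The result $Z^+$ is a rank
scheme of the same kind. Its equations do not involve $\cE_i$, so it is the
inverse image of a closed subscheme $W\subseteq Y$.

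In local bases adapted to the flags, $\alpha_{i\pm1,j}$ and $\beta_{i\pm1,j}$
arise from $\alpha_{ij}$ and $\beta_{ij}$ by deleting or adding one row or
column. In the case of a deletion the new minors are among the old ones. In the
case of an addition their size is larger by one, and they lie in the ideal of
the old ones by Laplace expansion. Hence $Z\subseteq Z^+$.

Let $y\in W$. Each replaced condition has the form $u_i\ge d$, and at $y$ we
have $u_{i-1}\ge d-1$ and $u_{i+1}\ge d$. By lemma \ref{minmax}, the
distinguished point over $y$ satisfies all these conditions simultaneously. So
it lies in $Z$. \qed

\begin{lem} \label{end}
Let $Z$ be a rank scheme. Suppose that $Z$ contains a non-empty closed subset
$T$ which is stable under $GL_n(O)$ and saturated for all elementary
projections. Then $Z=\Xs$ if $Z$ is vertical, and $Z=X$ if $Z$ is balanced.
\end{lem}

{\em Proof.} Since $X$ is proper over $O$, the set $T$ contains a $k$-point.
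Any two complete flags in a vector space are joined by a sequence of flags in
which one member changes at a time. Moreover $GL_n(O)$ acts transitively on
$\Grass(k)$. Hence $T\supseteq\Xs$. As $\Xs$ is reduced, this settles the
vertical case.

Let $A^d_{ij}\cap B^d_{ij}$ be one of the terms defining a balanced $Z$, and
put $e=\max(0,i+j-n)$. At a general point of $\Xs$, the ranks of $\alpha_{ij}$
and $\beta_{ij}$ are $\min(j,n-i,r)$ and $\min(i,n-j,n-r)$. Therefore
$$d\le\max(e,\,j-r)\qquad\text{and}\qquad d\le\max(e,\,i-n+r).$$
The numbers $j-r$ and $i-n+r$ have sum $i+j-n$, so one of them is at most $e$.
Thus $d\le e$. But then $j-d+1>\min(j,n-i)$ and $i-d+1>\min(i,n-j)$, so there
are no minors of the prescribed sizes, and $A^d_{ij}=B^d_{ij}=X$. \qed

\subsection{Rank Schemes are Reduced}

\begin{thm} \label{rank}
i) Every vertical rank scheme is reduced.

ii) Every balanced rank scheme is flat over $O$ and reduced.

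iii) Every irreducible rank scheme is Cohen-Macaulay.
\end{thm}

{\em Proof.} We prove the three assertions in turn, by the same argument. Let
$Z$ be a counterexample which is maximal for inclusion among the
counterexamples of its kind. Let $T\subseteq Z$ be the locus where $Z$ is not
reduced, not flat, or not Cohen-Macaulay, respectively. It is closed and stable
under $GL_n(O)$. We show that it is saturated for every elementary projection
$\rho$. As $\Xs$ and $X$ are not counterexamples, lemma \ref{end} then gives
$T=\emptyset$, which leads to a contradiction.

Choose $W$ and $Z^+$ as in proposition \ref{raise}. If $Z=Z^+$, then $Z$ is a
$\PP^1$-bundle over $W$, and $T$ is saturated. So assume $Z\ne Z^+$.

i) By maximality $Z^+$ is reduced, hence so is $W$. By lemma \ref{linear},
$\rho_*\cO_Z=\cO_W$ has no non-zero nilpotent sections. The nilradical $\cN$ of
$\cO_Z$ therefore satisfies $\rho_*\cN=0$. By lemma \ref{support} its support
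$T$ is saturated.

ii) First note that a flat balanced rank scheme is reduced. Indeed, by i) its
nilradical $\cR$ consists of multiples of $\pi$, and then $\cR=\pi\cR$ by
flatness. By Nakayama's lemma the support of $\cR$ misses the special fibre, so
it is empty by properness. Thus our counterexample is not flat, i.e.\ $T$ is
non-empty.

By maximality $Z^+$ is flat and reduced, hence so is $W$. By lemma
\ref{linear}, $\rho_*\cO_Z=\cO_W$ has no $\pi$-torsion. The kernel $\cN$ of
$\pi$ on $\cO_Z$ therefore satisfies $\rho_*\cN=0$, and its support $T$ is
saturated by lemma \ref{support}.

iii) By i) and ii), $Z$ and $Z^+$ are integral, and $Z$ is not saturated. By
maximality $Z^+$ is Cohen-Macaulay, hence so is $W$. Now lemma \ref{cm}
applies. \qed

From now on we identify rank schemes with their underlying sets. Thus
$Z^+=\rho^{-1}\rho(Z)$, and $Z\to\rho(Z)$ is trivial, for every rank scheme $Z$
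and every elementary projection $\rho$.

\subsection{Resolutions}

For a point $x\in\Xs$, not necessarily closed, let
$$S(x)=\{z\in\Xs;\ a_{ij}(z)\ge a_{ij}(x),\ b_{ij}(z)\ge b_{ij}(x)
  \text{ for all }i,j\}.$$
This is the smallest vertical rank scheme containing $x$.

\begin{lem} \label{lower}
Suppose that $x$ is not distinguished for the elementary projection $\rho$, and
let $x'$ be the distinguished point of its fibre. Then $S(x')\subsetneq S(x)$
and $S(x)=\rho^{-1}\rho(S(x'))$.
\end{lem}

{\em Proof.} Say $\rho=\rho_i$. Lemma \ref{minmax} shows that $x'\in S(x)$ and
$x\notin S(x')$, which gives the first assertion. It also shows that
$u_i(x)=\max(u_{i-1}(x),u_{i+1}(x)-1)$, while $u_i\ge\max(u_{i-1},u_{i+1}-1)$
everywhere. So the inequalities defining $S(x)$ which involve $\cE_i$ follow
from the others. Hence $S(x)$ is saturated, and it contains
$\rho^{-1}\rho(S(x'))$. The latter is a vertical rank scheme containing $x$, so
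the two are equal. \qed

\begin{stz} \label{resolution}
Each $S(x)$ is irreducible and has a $GL_n$-equivariant trivial resolution.
Every irreducible component of a vertical rank scheme is equal to $S(x)$, where
$x$ is its generic point.
\end{stz}

{\em Proof.} We prove the first assertion by ascending induction on $S(x)$.

Suppose that $x$ is distinguished for all elementary projections. By lemma
\ref{refine}, both flags at $x$ coincide with the companion flags. In
particular $\cE_r=\ker\beta$ and $\cE'_{n-r}=\ker\alpha$, and comparing
dimensions we find
$$\alpha(\cE'_{n-r+j})\subseteq\cE_j\quad(0\le j\le r),\qquad
  \beta(\cE_{r+j})\subseteq\cE'_j\quad(0\le j\le n-r).$$
These inclusions are rank conditions, so they hold at every point of $S(x)$.
For dimension reasons they force $\cF=\cE_r$, and then
$\cE'_{n-r+j}=\alpha^{-1}(\cE_j)$ and $\cE'_j=\beta(\cE_{r+j})$. So a $k$-point
of $S(x)$ is determined by the flag $\cE_\bullet$ in $k^n$, and the $k$-points
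form a single orbit under $GL_n(k)$. Being reduced, $S(x)$ is smooth and
irreducible.

Otherwise choose $\rho:X\to Y$ and $x'$ as in lemma \ref{lower}. By induction
$S'=S(x')$ is irreducible and has an equivariant trivial resolution
$\widetilde S'\to S'$. Since $S'$ is not saturated, $S'\to\rho(S')$ is
birational and trivial by lemma \ref{linear}. So $\widetilde S'\to\rho(S')$ is
a trivial resolution. Its base change
$$\widetilde S'\times_YX\lto\rho^{-1}\rho(S')=S(x)$$
along the $\PP^1$-bundle $\rho$ is the resolution we want.

Finally, let $x$ be the generic point of an irreducible component of a vertical
rank scheme $Z$. Then $S(x)$ is irreducible and lies between this component and
$Z$, so it is equal to the component. \qed

\section{The Local Model}

\subsection{The Standard Local Model}

We keep $O$, $k$, $n$ and $r$. For $0\le i\le n$ let $\Lambda_i\subseteq O^n$
be the lattice with basis $e_1,\dots,e_i,\pi e_{i+1},\dots,\pi e_n$. Let
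$I\subseteq\{0,\dots,n\}$ be a subset containing $0$ and $n$. In a suitable
basis, every periodic lattice chain of rank $n$ consists of the multiples of
the $\Lambda_i$, $i\in I$, for some such $I$.

An $R$-valued point of the {\em standard local model} $\Mloc_I$ is a family of
direct summands $\cF_i\subseteq\Lambda_i\otimes_OR$ of rank $r$, for $i\in I$,
subject to two conditions. For $i<i'$ the natural map sends $\cF_i$ into
$\cF_{i'}$, and the isomorphism $\pi:\Lambda_n\to\Lambda_0$ carries $\cF_n$
onto $\cF_0$.

Let $X_I$ be defined like $X$, but with a partial flag $(\cE'_i)_{i\in I}$ in
place of $\cE'_\bullet$. The forgetful morphism $q:X\to X_I$ is a fibre product
of complete flag bundles. Let $N_I\subseteq X_I$ be the closed subscheme
defined by
\begin{equation} \label{cond}
\alpha(\cE'_i)\subseteq\cE_i,\qquad\beta(\cE_i)\subseteq\cE'_i
\qquad(i\in I).
\end{equation}
The flag $\cE_\bullet$ gives an equivariant morphism from $N_I$ to the scheme
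$\Flag$ of complete flags in $O^n$.

\begin{stz} \label{fibre}
The fibre of $N_I\to\Flag$ over the standard flag
$\cE_i=\langle e_1,\dots,e_i\rangle$ is isomorphic to $\Mloc_I$.
\end{stz}

{\em Proof.} Let $\lambda_i\subseteq\lambda=R[t]^n$ be the $R[t]$-submodule
with basis $e_1,\dots,e_i,te_{i+1},\dots,te_n$, so that
$\lambda_i/t\lambda=\cE_i$. The chosen bases identify
$\lambda_i/(t-\pi)\lambda_i$ with $\Lambda_i\otimes_OR$, compatibly with the
transition maps and with periodicity. Replace $\cF_i$ by its inverse image
$L_i$ in $\lambda_i$. Then a point of $\Mloc_I$ becomes an increasing chain of
$R[t]$-modules $(L_i)_{i\in I}$ with $L_0=tL_n$, such that
\begin{equation} \label{lattice}
(t-\pi)\lambda_i\subseteq L_i\subseteq\lambda_i
\end{equation}
and such that $\lambda_i/L_i$ is a projective $R$-module of rank $n-r$.

Here $L_n$ is the module $L$ attached to $\cF=\cF_n$ in section \ref{def_X}.
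The $R[t]$-modules $L_i$ between $tL$ and $L$ correspond to the $R$-submodules
$\cE'_i=L_i/tL$ of $\cE'$, and under this correspondence (\ref{lattice})
becomes (\ref{cond}). If these conditions hold, we have split exact sequences
of $R$-modules
$$0\to\lambda_i/L_i\to\lambda/L_i\to\cE/\cE_i\to0,\qquad
  0\to\cE'/\cE'_i\to\lambda/L_i\to R^n/\cF\to0.$$
They show that $\lambda_i/L_i$ is projective of rank $n-r$ if and only if
$\cE'/\cE'_i$ is projective of rank $n-i$. \qed

Let $U\subseteq GL_n$ be the group of unipotent lower triangular matrices. Its
orbit through the standard flag is an open subscheme of $\Flag$, isomorphic to
$U$. If $N\to\Flag$ is any equivariant morphism and $N_0$ is the fibre over the
standard flag, the action identifies $U\times N_0$ with the part of $N$ lying
over this open subscheme. In particular, $U\times\Mloc_I$ is open in $N_I$.

\subsection{Flatness of the Standard Local Model}

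\begin{thm} \label{flat}
The scheme $\Mloc_I$ is flat over $O$ and Cohen-Macaulay, and its special fibre
is reduced.
\end{thm}

{\em Proof.} The inverse image
$$Z_I=q^{-1}(N_I)=\bigcap_{i\in I}\,(A^i_{ii}\cap B^i_{ii})$$
is a balanced rank scheme. By theorem \ref{rank} it is flat with reduced
special fibre. On the generic fibre (\ref{cond}) just says that
$\cE'_i=\alpha^{-1}(\cE_i)$, so the generic fibre of $N_I$ is that of
$\Grass\times\Flag$. Hence $Z_I$ is irreducible, and so it is Cohen-Macaulay by
theorem \ref{rank}. The three properties descend along the smooth surjection
$q^{-1}(U\times\Mloc_I)\to\Mloc_I$. \qed

{\bf Remark.} By faithfully flat descent, the theorem holds over an arbitrary
discrete valuation ring.

\subsection{The Singularities of the Components}

\begin{thm} \label{components}
Every irreducible component $D$ of $\Mlocs_I$ is normal and Cohen-Macaulay, and
has a rational resolution.
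\end{thm}

{\em Proof.} Let $D'$ be the closure of $\overline U\times D$ in
$\overline N_I$. It is an irreducible component of $\overline N_I$, hence
stable under the connected group $GL_{n,k}$, and its fibre over the standard
flag is $D$. The inverse image $q^{-1}(D')$ is an irreducible component of
$\overline Z_I$. By proposition \ref{resolution} it is a vertical rank scheme,
so it is Cohen-Macaulay by theorem \ref{rank}. Therefore $D$ is Cohen-Macaulay.
By lemma \ref{rational} it remains to find a trivial resolution of $D$.

Among the irreducible vertical rank schemes with image $D'$ under $q$, choose a
minimal one $C$. Then $C=S(x)$, where $x$ is its generic point. We claim that
$C\to D'$ is birational and trivial. Note that $q$ factors through $\rho'_j$
for every $j\notin I$.

By lemma \ref{lower} and minimality, $x$ is distinguished for all these
$\rho'_j$. Apply lemma \ref{refine} to $\cE'_\bullet$, between consecutive
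elements of $I$. It expresses every $\cE'_j$ by sums and intersections in terms
of the $\cE'_i$, $i\in I$, and the companion flag of $\cE'$. All these spaces
are defined over the residue field of $q(x)$. So $x$ and $q(x)$ have the same
residue field, and $C\to D'$ is birational.

Next let $\rho=\rho'_j$ with $j\notin I$, and let $C^+=\rho^{-1}\rho(C)$. Both
$C\to\rho(C)$ and $C^+\to\rho(C)$ are trivial. Hence the restriction map
$Rq_*\cO_{C^+}\to Rq_*\cO_C$ is an isomorphism. Repeating this step, we reach a
rank scheme which is saturated for all $\rho'_j$ with $j\notin I$. It is a
union of fibres of $q$, so it equals $q^{-1}(D')$. As $q^{-1}(D')\to D'$ is
trivial, so is $C\to D'$. This proves the claim.

Composing with the resolution of $C$ from proposition \ref{resolution}, we get
an equivariant trivial resolution $g:\widetilde C\to D'$. Let
$g_0:\widetilde D\to D$ be its fibre over the standard flag. By equivariance,
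the restriction of $g$ over $\overline U\times D$ is
$\id_{\overline U}\times g_0$. Thus $\widetilde D$ is a smooth variety, and
$g_0$ is a trivial resolution. \qed

\subsection{The General Case} \label{general}

We return to an unramified datum $(F,V,\cL,\mu)$ of (EL) type. Let $O=W(k)$ and
$\pi=p$, and let $V_0\subseteq V\otimes_{\Q_p}K$ be the subspace of weight $0$.

Following \cite{RZ}, 3.27, a point of the local model $M$ with values in an
$O_E$-algebra $R$ is a family of quotients $t_\Lambda$ of the
$O_F\otimes_{\Z_p}R$-modules $\Lambda\otimes_{\Z_p}R$, for $\Lambda\in\cL$. The
family is required to be compatible with the inclusions in $\cL$ and with the
periodicity isomorphisms $p:\Lambda\to p\Lambda$. Each $t_\Lambda$ must be
locally free over $R$ and satisfy
$$\det\nolimits_R(a;t_\Lambda)=\det\nolimits_K(a;V_0)$$
as an identity of polynomial functions in $a\in O_F$.

\begin{thm}
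The local model $M$ is flat over $O_E$ and Cohen-Macaulay, and its special
fibre is reduced. The irreducible components of $M\otimes_{O_E}k$ are normal
and Cohen-Macaulay, and have rational resolutions.
\end{thm}

{\em Proof.} The map $O_E\to O$ is faithfully flat, so it suffices to consider
$M\otimes_{O_E}O$. Since $F$ is unramified, $O_F\otimes_{\Z_p}O$ is a product
of copies of $O$, indexed by the embeddings $\varphi:F\to K$. The modules
$\Lambda\otimes_{\Z_p}O$, $t_\Lambda$ and $V_0$ decompose accordingly, and for
each $\varphi$ the $\Lambda_\varphi$ form a periodic lattice chain in $K^n$. In
these coordinates both sides of the determinant condition are monomials. So the
condition says that $t_{\Lambda,\varphi}$ has rank
$r_\varphi=\dim V_{0,\varphi}$.

Passing from the quotients to their kernels, we see that $M\otimes_{O_E}O$ is a
product over $O$ of standard local models, with $r=n-r_\varphi$ in the factor
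belonging to $\varphi$. By theorem \ref{flat} each factor is flat over $O$,
with Cohen-Macaulay fibres and reduced special fibre. As $k$ is algebraically
closed, the same holds for the product. This gives the first assertion.

An irreducible component of $M\otimes_{O_E}k$ is a product of varieties $D$ as
in theorem \ref{components}. It is therefore Cohen-Macaulay, and by the
K\"unneth formula the product of their resolutions is a trivial resolution.
Lemma \ref{rational} completes the proof. \qed

\end{document}
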